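# A short proof of the sharp threshold for adaptive almost full recovery in sparse additive models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butucea and Stepanova found the sharp threshold for recovering almost all active components of a sparse additive signal when their number is unknown. We give a short, self-contained proof that treats Sobolev and analytic classes together. The upper bound comes from maximising a penalised count of selected components. The lower bound comes from Chebyshev's inequality and a one-dimensional Gaussian computation. The proof also removes the restriction to polynomial sparsity and shows that below the threshold the normalised minimax risk tends to 1.

## 1. The result

### 1.1 Model

A signal $f(x)=\sum_{j\in S}f_j(x_j)$ on $[0,1]^d$, with $\int_0^1 f_j=0$, is observed in Gaussian white noise of intensity $\varepsilon$. The active set $S\subset\{1,\dots,d\}$ and its size $s\ge1$ are unknown. Number the nonconstant trigonometric basis functions $k=1,2,\dots$ by increasing frequency. By sufficiency, we observe

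$$X_{jk}=\mathbf 1\{j\in S\}\,\theta_{jk}+\varepsilon\xi_{jk},\qquad 1\le j\le d,\quad k\ge1,$$

with independent standard normal $\xi_{jk}$. Each active row $\theta_j$ belongs to

$$\Theta(r)=\Big\{\theta:\ \sum_k c_k^2\theta_k^2\le1,\ \ \sum_k\theta_k^2\ge r^2\Big\},\qquad 0<r\le 1/c_1 .$$

For a known $\sigma>0$, the Sobolev class has $c_k=(2\pi\lceil k/2\rceil)^\sigma$ and the analytic class has $c_k=\exp(2\pi\sigma\lceil k/2\rceil)$. We use only the following property, for a fixed integer $D\ge2$:

$$0<c_1\le c_2\le\cdots,\qquad c_{Dk}\ge 2c_k\quad\text{for all }k. \tag{A}$$

Both classes satisfy (A) for a large even $D$, because then $\lceil Dk/2\rceil\ge(D/2)\lceil k/2\rceil$.

A *selector* is an estimator $\tilde S$ of $S$. Its normalised Hamming risk is

$$R(\tilde S)=\sup_{|S|=s,\ \theta_j\in\Theta(r)}\ s^{-1}\,\mathbb E\,|\tilde S\triangle S|.$$

Put

$$u(r)=\inf_{\theta\in\Theta(r)}\Big(\frac1{2\varepsilon^4}\sum_k\theta_k^4\Big)^{1/2},\qquad n=\max\{k:\ \varepsilon^2kc_k^2\le1\}.$$

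The function $u$ is nondecreasing, and $n\to\infty$ as $\varepsilon\to0$. For the Sobolev class $n\asymp\varepsilon^{-2/(2\sigma+1)}$, and for the analytic class $n\asymp\log(1/\varepsilon)$.

**Theorem.** *Assume (A). Let $\varepsilon\to0$, with $d,s,r$ depending on $\varepsilon$ and $d/s\to\infty$.*

**(a)** *The selector $\hat S$ of Section 3 does not depend on $s$ or $r$, and $R(\hat S)\to0$ whenever*

$$\log(d/s)=o(n)\qquad\text{and}\qquad\liminf\frac{u(r)}{\sqrt{2\log(d/s)}}>1.$$

**(b)** *We have $\inf_{\tilde S}R(\tilde S)\to1$ whenever*

$$\limsup\frac{u(r)}{\sqrt{2\log(d/s)}}<1.$$

Part (a) holds for every family $(s_\varepsilon,r_\varepsilon)$, including the least favourable one. It is therefore uniform over any range of $(s,r)$ on which its hypotheses hold uniformly.

### 1.2 Previous results

Ingster and Stepanova [11] found the threshold for exact recovery. The threshold above is the main result of Butucea and Stepanova [5, Theorems 3–6]. We refer throughout to the 2015 arXiv version of that paper. For the two classes above, and under $\log d=o(n)$, it states two things:

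- Above the threshold, an adaptive selector has risk tending to 0, provided $\log s/\log d$ stays in a known compact subinterval of $(0,1)$.
- Below the threshold, $\liminf\inf_{\tilde S}R(\tilde S)>0$, provided $s=o(d)$.

The upper bound in [5] imports the sharp asymptotics of $u$ and of its extremal sequence for each class, a continuity property of $u$, and exponential tail bounds under both hypotheses [8, 11, 12]. It then applies Lepski's method with three tuning sequences, controlling all pairwise comparisons by Bernstein's inequality. The lower bound uses exponential tilting and a central limit theorem under the tilted law, both taken from [11]. The latest treatment I know, by Zhao, Turcicova and Stepanova [15], extends the result to functional ANOVA models and again uses Lepski's method.

For scalar Gaussian means, finer adaptive results are known [1, 4, 9]. There a single statistic ranks the coordinates for every $s$. Here the optimal weights depend on $s$, so the candidate sets need not be nested. General lower bounds for selection are given in [3].

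### 1.3 What is new

The contribution is the proof in Sections 2–4. It needs none of the imported results just listed, no pairwise comparisons and no limit theorem. Beyond elementary probability it uses only the Gaussian Poincaré inequality [6]: $\operatorname{Var}g(Z)\le\mathbb E\,g'(Z)^2$ for $Z\sim N(0,1)$ and smooth Lipschitz $g$.

The conclusions are also stronger. One selector covers every $1\le s=o(d)$. The lower bound has the exact limit 1 and needs no relation between $d$ and $\varepsilon$. Both parts follow from finite-sample inequalities, (4) and (5), valid for all ellipsoids satisfying (A).

The upper bound of [5] is stated for one particular selector. The appendix gives a short proof for that selector too, and shows that its stated tuning conditions need a correction. The Theorem does not depend on the appendix.

Several ideas are borrowed:

- The shape of the weights is classical [7, 12].
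- Maximising a penalised count of rejections is the principle of the support line procedure [13]. We apply it to non-nested sets, with summable penalty weights as in model selection [2].
- The block prior appears in [3], and the change of measure is the strong converse argument of Wolfowitz [14].
- The derivative in Lemma 3 is the binary case of the I-MMSE formula [10]. The symmetry used there is known as the Nishimori identity.

## 2. Testing one component

Write $\|\cdot\|$ for the $\ell_2$ norm and put $\bar v=\sqrt{n/(32D)}$, so that $\bar v\le\sqrt n/8$.

**Lemma 1.** *For each $0<v\le\bar v$ there is a finitely supported sequence $a_k\ge0$ such that*

$$\|a\|^2=2v^2,\qquad \max_k a_k\le \frac{2v}{\sqrt n}\le\frac14,$$

*and $\sum_k a_k\theta_k^2\ge2\varepsilon^2v^2$ whenever $\theta\in\Theta(r)$ and $u(r)>v$.*

*Proof.* For $t\ge4c_n^2$ put

$$a_k=A\,(1-c_k^2/t)_+,\qquad\text{with $A>0$ determined by }\sum_k c_k^2a_k=\varepsilon^{-2}.$$

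Since $c_k\to\infty$, this sequence is finitely supported and $\|a\|$ is continuous in $t$.

At $t=4c_n^2$ it has at most $Dn$ nonzero entries, by (A). Cauchy–Schwarz then gives

$$nc_n^2\le\varepsilon^{-2}\le4c_n^2\sqrt{Dn}\,\|a\|,$$

so $\|a\|^2\ge2\bar v^2$. As $t\to\infty$ we have $A\to0$, and hence $\|a\|^2\le A\sum_k a_k\le A/(\varepsilon c_1)^2\to0$. We can therefore fix $t$ with $\|a\|^2=2v^2$. The first $n$ entries are at least $3A/4$, so

$$\max_k a_k\le A\le \frac{4\|a\|}{3\sqrt n}\le\frac{2v}{\sqrt n}.$$

Let $\rho^2=\varepsilon^2\sum_k a_k$. The sequence $(\varepsilon\sqrt{a_k})$ lies in $\Theta(\rho)$, so $u(\rho)\le v$. Thus $u(r)>v$ forces $r>\rho$. Finally, $a_k\ge A(1-c_k^2/t)$ for all $k$, with equality when $a_k>0$. For $\theta\in\Theta(r)$ with $r\ge\rho$, this gives

$$\sum_k a_k\theta_k^2\ \ge\ A\,(r^2-1/t)\ \ge\ A\,(\rho^2-1/t)\ =\ \varepsilon^2\sum_k a_k^2\ =\ 2\varepsilon^2v^2. \tag{1}$$

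∎

Using the sequence $a$ attached to $v$, define

$$T_j(v)=\frac1{2v}\sum_k a_k\Big(\frac{X_{jk}^2}{\varepsilon^2}-1\Big).$$

**Lemma 2.** *Let $0<v\le\bar v$.*

*(i) If $j\notin S$ and $0\le y\le\sqrt n/6$, then*
$$\mathbb P(T_j(v)>y)\le\exp(-y^2/2+y^3/\sqrt n).$$

*(ii) If $j\in S$ and $u(r)>v$, then $\mu:=\mathbb ET_j(v)\ge v$, and for every $\gamma>0$,*
$$\mathbb P\big(T_j(v)\le(1-\gamma)\mu\big)\le \frac2{\gamma^2v^2}.$$

*Proof.* (i) The numbers $b_k=ya_k/v$ satisfy $\sum_k b_k^2=2y^2$ and $b_k\le2y/\sqrt n\le1/3$. Since $\mathbb Ee^{bZ^2/2}=(1-b)^{-1/2}$,

$$\log\mathbb Ee^{yT_j(v)}=\sum_k\sum_{m\ge2}\frac{b_k^m}{2m}\le\sum_k\frac{b_k^2+b_k^3}4\le\frac{y^2}2+\frac{y^3}{\sqrt n}. \tag{2}$$

Apply Markov's inequality.

(ii) By Lemma 1, $\mu=\sum_k a_k\theta_{jk}^2/(2v\varepsilon^2)\ge v$. Using $a_k\le1/4$,

$$\operatorname{Var}T_j(v)=\frac1{4v^2}\sum_k a_k^2\Big(2+\frac{4\theta_{jk}^2}{\varepsilon^2}\Big)\le1+\frac{\mu}{2v}\le\frac{2\mu^2}{v^2}.$$

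Apply Chebyshev's inequality. ∎

## 3. The selector and the proof of (a)

For each integer $1\le v\le\bar v$ put

$$y_v=v-\sqrt v,\qquad p_v=\exp(-y_v^2/2+y_v^3/\sqrt n),\qquad x_v=6v^2d\,p_v,$$

and let $S_v=\{j:T_j(v)>y_v\}$. The selector is

$$\hat S=S_{\hat v},\qquad\text{where $\hat v$ is the smallest maximiser of }\ |S_v|-2x_v .$$

Let $F_v=|S_v\setminus S|$ be the number of false positives. Then $|S_v\triangle S|=s-|S_v|+2F_v$. So, for every $v$, the definition of $\hat v$ gives

$$
\begin{aligned}
|\hat S\triangle S|&=s-\big(|S_{\hat v}|-2x_{\hat v}\big)+2(F_{\hat v}-x_{\hat v})\\
&\le|S\setminus S_v|+2x_v+2\sum_w(F_w-x_w)_+ .
\end{aligned}\tag{3}
$$

If $v<u(r)$, Lemma 2(ii) with $\gamma=v^{-1/2}$ gives $\mathbb E|S\setminus S_v|\le2s/v$.

To bound the sum, fix $w$ and let $k=\lfloor x_w\rfloor+1$. Then $(F_w-x_w)_+\le\binom{F_w}{k}$. Indeed, both sides vanish if $F_w<k$, and otherwise $F_w-x_w\le F_w-k+1\le\binom{F_w}k$. By Lemma 2(i), $F_w$ is a sum of at most $d$ independent indicators, each of mean at most $p_w$. Therefore

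$$\mathbb E(F_w-x_w)_+\le\frac{(dp_w)^k}{k!}\le\Big(\frac{e\,dp_w}{k}\Big)^k\le(2w^2)^{-k}\le w^{-2}\,2^{-k}.$$

Since $k>x_w\ge de^{-w^2/2}$, the last term of (3) has expectation at most

$$\kappa_d=2\sum_{w\ge1}w^{-2}\,2^{-d\exp(-w^2/2)},$$

and $\kappa_d\to0$ as $d\to\infty$ by dominated convergence. We have proved that, for every integer $1\le v\le\bar v$ with $v<u(r)$,

$$R(\hat S)\le\frac2v+12v^2\,\frac ds\,p_v+\frac{\kappa_d}s. \tag{4}$$

Now put $\ell=\log(d/s)$. Under the hypotheses of (a), there is $\gamma>0$ such that eventually $u(r)>(1+\gamma)\sqrt{2\ell}$. Take $v=\lfloor(1+\gamma)\sqrt{2\ell}\rfloor$. Then $v\to\infty$ and $v=o(\sqrt n)$, so (4) applies for small $\varepsilon$. Its middle term equals $\exp\{\ell-(1+\gamma)^2\ell+o(\ell)\}$. All three terms tend to 0. ∎

## 4. Proof of (b)

**Lemma 3.** *Let $a\ge0$, $Z\sim N(0,1)$ and $W=a+\sqrt a\,Z$. Then $\log\cosh W-a/2$ has mean at most $a^2/4$ and variance at most $a^2$.*

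*Proof.* Assume $a>0$. The density of $W$ is $e^w$ times an even function, and

$$e^w(\tanh w-\tanh^2w)=\frac{\tanh w}{\cosh w}$$

is odd. Hence $\mathbb E\tanh^2W=\mathbb E\tanh W$. Call this number $m(a)$. Since $\tanh$ is odd and 1-Lipschitz,

$$m(a)\le\mathbb E\tanh(\sqrt a\,Z)+a=a.$$

Let $g=\log\cosh$, so that $g'=\tanh$ and $g''=1-\tanh^2$. The Poincaré inequality gives $\operatorname{Var}g(W)\le a\,m(a)\le a^2$. Differentiating and integrating by parts gives

$$\frac{d}{da}\mathbb Eg(W)=\mathbb E\Big[g'(W)\Big(1+\frac Z{2\sqrt a}\Big)\Big]=\mathbb E\Big[g'(W)+\frac{g''(W)}2\Big]=\frac{1+m(a)}2\le\frac{1+a}2 .$$

Integrating from 0 yields $\mathbb Eg(W)\le a/2+a^2/4$. ∎

Let $q=\lfloor d/s\rfloor$. We prove that, for every $b>0$ and every selector $\tilde S$,

$$u(r)<\sqrt{2\log q}-b\quad\Longrightarrow\quad R(\tilde S)\ge1-\frac3{b^2}. \tag{5}$$

This implies (b), because there we may let $b\to\infty$, and the empty selector has risk 1.

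**One row.** Put $v=\sqrt{2\log q}-b$. Choose $\theta\in\Theta(r)$ such that $a_k=\theta_k^2/\varepsilon^2$ satisfies $\sum_k a_k^2<2v^2$. We may take $\theta$ finitely supported: moving the mass $\sum_{k>K}\theta_k^2$ onto $\theta_1^2$ keeps $\theta$ in $\Theta(r)$, and preserves the strict inequality for large $K$.

Let $Q$ be the law of a row $X_j$ whose signal is $(\pm\theta_k)$, with independent fair signs. Its log-likelihood ratio against pure noise is

$$\Lambda(X_j)=\sum_k\Big(\log\cosh\frac{\theta_kX_{jk}}{\varepsilon^2}-\frac{a_k}2\Big).$$

Under $Q$ the summands are independent. As $\cosh$ is even, they have the laws in Lemma 3. So $\Lambda$ has mean at most $v^2/2$ and variance at most $2v^2$. With

$$h=v^2/2+bv=\log q-b^2/2,$$

Chebyshev's inequality gives $Q(\Lambda>h)\le2/b^2$.

**All rows.** Take $s$ disjoint blocks of $q$ indices. Independently in each block, choose one index uniformly, make it active, and give it the signal $(\pm\theta_k)$. This prior always has exactly $s$ active rows, all in $\Theta(r)$.

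Fix a block $B$. For $j\in B$, let $P_j$ be the law of all the data given that $j$ is the active index of $B$. Let $P_*$ be the law obtained by replacing the rows of $B$ with pure noise. Then $dP_j/dP_*=e^{\Lambda(X_j)}$. The events $E_j=\{\tilde S\cap B=\{j\}\}$ are disjoint. Hence the probability of making no error in $B$ is

$$\frac1q\sum_{j\in B}P_j(E_j)\le\frac{e^h}q\sum_{j\in B}P_*(E_j)+Q(\Lambda>h)\le e^{-b^2/2}+\frac2{b^2}\le\frac3{b^2}.$$

Summing over the blocks, the expected number of errors under the prior is at least $s(1-3/b^2)$. This proves (5) and completes the proof of the Theorem. ∎

## Appendix. The Lepski selector of [5]

Taking $r=\rho$ in (1) and applying Cauchy–Schwarz shows that $u(\rho)=v$, with extremal sequence $(\varepsilon\sqrt{a_k})$. So $T_j(v)$ is the statistic $t_j(s)$ of [5] when $v=\sqrt{2\log(d/s)}$.

Fix $0<\alpha<\beta<1$ and suppose that $L:=\log d\to\infty$ with $L=o(n)$. For $1\le i\le M=\lceil(\beta-\alpha)/\Delta\rceil+1$ put

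$$s_i=d^{\alpha+(i-1)\Delta},\quad v_i=\sqrt{2\log(d/s_i)},\quad h_i=\sqrt{v_i^2+\delta L},\quad U_i=\{j:T_j(v_i)>h_i\}.$$

The selector of [5] is $U_{\hat m}$, where

$$\hat m=\min\{m:\ |U_m\triangle U_i|\le s_i/\tau\ \text{ for all }i\ge m\}.$$

Its stated tuning conditions are

$$\Delta L\to0,\qquad\delta\to0,\qquad\delta L\to\infty,\qquad\tau\to\infty,\qquad\tau=o\big(\min(L,d^{\delta/2})\big). \tag{6}$$

We also require

$$\tau\,d^{-\delta/2}\exp(3L^{3/2}/\sqrt n)\to0,\qquad\log M\le d^\alpha/(8\tau). \tag{7}$$

The proof in [5] tacitly uses conditions of both kinds. It drops a factor $1+o(1)$ from the exponent of the null tail, and its last display needs a stronger bound on $M$. Like the Proposition below, it also places $s$ within the grid.

Conditions (6) and (7) can always be met, for example by $\Delta=L^{-2}$, $\tau=\sqrt L$ and $\delta=L^{-1/2}+6\sqrt{L/n}$.

**Proposition.** *Assume (A), (6) and (7). If $d^\alpha\le s\le d^\beta$ and $\liminf u(r)/\sqrt{2\log(d/s)}>1$, then $R(U_{\hat m})\to0$.*

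*Proof.* These thresholds exceed $v_i$, so we first need a margin in Lemma 2(ii). Suppose $u(r)\ge(1+\gamma)v$ with $0<\gamma\le1$, and put $\lambda=\gamma/(4\sqrt D)$. With $a$ as in Lemma 1, define

$$g_k=4\sum_{Dk\le l<D(k+1)}a_l .$$

By (A), $\sum_k c_k^2g_k\le\varepsilon^{-2}$. By Cauchy–Schwarz, $\|g\|\le4\sqrt D\,\|a\|$. For $n\ge3D$ we also have $\sum_k g_k\ge2\sum_k a_k$, because $\sum_{l<D}a_l\le DA$ and $\sum_l a_l\ge3nA/4$.

The sequence with squared entries $\varepsilon^2((1-\lambda)a_k+\lambda g_k)$ therefore shows that $u(\sqrt{1+\lambda}\,\rho)<(1+\gamma)v$. Hence $r^2>(1+\lambda)\rho^2$, and (1) gives $\mathbb ET_j(v)\ge(1+\lambda)v$ for $j\in S$.

Let $m$ be the first index with $s_m\ge s$. For all $i\ge m$, the margin applies to $v_i$ with one fixed $\gamma$. Uniformly in $i$, we have $v_i^2\asymp L$, $h_i\sim v_i$ and eventually $h_i^2\le2L$. So Lemma 2 gives, for $H_i=|U_i\triangle S|$ and uniformly in $i\ge m$,

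$$\mathbb EH_i\le O(s/L)+s_i\,d^{-\delta/2}\exp(3L^{3/2}/\sqrt n)=o(s_i/\tau).$$

Since $H_i$ is a sum of independent indicators, $\mathbb Ee^{H_i}\le e^{2\mathbb EH_i}$. By Markov's inequality, eventually

$$\mathbb P\big(H_i>s_i/(2\tau)\text{ for some }i\ge m\big)\le Me^{-d^\alpha/(4\tau)}=o(1/d).$$

This event contributes $o(1)$ to the expected loss. Outside it, the triangle inequality gives $\hat m\le m$, and then

$$|U_{\hat m}\triangle S|\le\frac{3s_m}{2\tau}\le\frac{3d^\Delta s}{2\tau}=o(s).\qquad∎$$

**Why (6) alone is not enough.** Take $L\sim n^{3/4}$, $\delta=L^{-1/2}$, $\tau=\sqrt L$ and $\Delta=L^{-2}$. These satisfy (6) and the second condition of (7). We show that $R(U_{\hat m})\to\infty$ for $d^\alpha\le s\le d^\beta$.

Write $v=v_M$, $h=h_M$, $T=T_j(v)$ for some $j\notin S$, and $\psi(z)=\log\mathbb Ee^{zT}$. Splitting the sum at $n$ gives

$$\sum_k a_k\le n/4+(\varepsilon c_{n+1})^{-2}\le2n,$$

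so $\sum_k a_k^3\ge2v^4/n$ by Cauchy–Schwarz. For $0\le z\le\sqrt n/8$, the series in (2) then gives

$$\psi(z)\ge\frac{z^2}2+\frac{z^3v}{3n},\qquad1\le\psi''(z)\le2.$$

Choose $z\in[h/2,h+2]$ with $\psi'(z)=h+2$. Under the law tilted by $e^{zT}$, Chebyshev's inequality gives $h<T<h+4$ with probability at least $1/2$. Consequently

$$\mathbb P(T>h)\ge\tfrac12e^{\psi(z)-z(h+4)}\ge\tfrac12\exp\Big(-\frac{(h+4)^2}2+\frac{h^3v}{24n}\Big)=\frac{s_M}d\exp\Big(\frac{h^3v}{24n}-O(\sqrt L)\Big).$$

Here $h^3v/n\asymp n^{1/2}$ and $\sqrt L\asymp n^{3/8}$, so $\mathbb E|U_M\setminus S|/s_M\to\infty$. Since $|U_{\hat m}\triangle U_M|\le s_M/\tau$ and $s\le s_M$, the claim follows. This affects only the tuning of that selector; the threshold found in [5] is correct.
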